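# The matrix Descartes theorem from one linear dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias, Mallows and Wilks characterized configurations of $n+2$ mutually tangent spheres in $\mathbb R^n$ by a matrix equation in their curvatures and centers. We give an elementary proof. The equations of the spheres and the function $|x-y|^2$ are linearly dependent, and evaluating the dependence at the centers gives the theorem. The same evaluation gives the converse. We also deduce the spherical and hyperbolic versions, and two further converses that the original paper states without proof.

## 1. The theorem, earlier proofs, and what is new

Let $n\ge2$. An *oriented sphere* is a sphere or hyperplane in $\mathbb R^n\cup\{\infty\}$ with one side chosen as its interior. Hyperplanes contain $\infty$. The *equation* of an oriented sphere is the function

$$f(x)=\frac{|x-c|^2-r^2}{r}\qquad\text{or}\qquad f(x)=-2h\cdot(x-p).$$

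For a sphere, $c$ is the center and $r$ is the signed radius, negative when the interior is the unbounded side. For a hyperplane, $p$ is a point on it and $h$ is the unit normal pointing into the interior. In both cases the interior is where $f<0$. Expand

$$f(x)=a+b|x|^2-2m\cdot x .$$

The row $(a,b,m)\in\mathbb R^{n+2}$ consists of the *augmented curvature-center coordinates* of [1]. Here $b$ is the signed curvature, $m$ is $bc$ or $h$, and $a$ is the signed curvature after inversion in the unit sphere (see §2.3).

An *oriented Descartes configuration* is a list of $n+2$ oriented spheres, pairwise tangent at distinct points, such that either their interiors are pairwise disjoint or their exteriors are. Put $Q=I_{n+2}-\frac1n\mathbf 1\mathbf 1^T$.

**Theorem 1** (Augmented Euclidean Descartes Theorem [1, Theorem 3.3]). *A real $(n+2)\times(n+2)$ matrix $W$ satisfies*

$$W^TQW=\begin{pmatrix}0&-4&0\\-4&0&0\\0&0&2I_n\end{pmatrix}\tag{1}$$

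*if and only if its rows are the coordinates of an oriented Descartes configuration. That configuration is unique.*

The $(2,2)$ entry is the Descartes–Soddy–Gosset relation $\sum b_j^2=\frac1n(\sum b_j)^2$. For $n=2$, the lower right block gives the complex Descartes theorem.

### Earlier proofs

The proof in [1] represents spherical caps by vectors in Lorentz space, as in Wilker [9]. It inverts their Gram matrix and transfers the result to $\mathbb R^n$ by stereographic projection.

The simplest earlier proof of (1) that I know is Kocik's [2, 3], which removes the projection and also applies to non-tangent spheres. In [3] he proposes it as the "proof from the Book" that Sarnak asked for. Fennen and Giulini [4] give a similar argument. Kocik's proof has four steps:

1. Introduce a Lorentz inner product on $\mathbb R^{n+2}$.
2. Verify that the product of two sphere vectors is $(|c_1-c_2|^2-r_1^2-r_2^2)/(2r_1r_2)$.
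3. Compute the inverses of the Gram matrix and of the Lorentz matrix.
4. Invert the congruence between those two matrices.

Other short proofs cover parts of the theorem. Levrie [6] and Bradford [5] obtain the curvature relation from Heron's formula and from the Cayley–Menger determinant, respectively. Northshield [7] obtains the complex Descartes theorem from an auxiliary configuration of spheres.

### What is new

The contribution is the proof.

* **The forward direction is one linear dependence, one substitution and one sum.** Its only input from linear algebra is that $n+3$ vectors in a space of dimension $n+2$ are dependent. It uses no Lorentz product, matrix inverse, determinant or stereographic projection. The form $Q$ comes out of the calculation and need not be known in advance.
* **The converse uses the same substitution and includes the orientation check.** The converse in [1, §4] reads Lorentz product $-1$ as external tangency of two caps. That value also occurs when the complementary caps are externally tangent, so one must still show that all pairs are of the same type. Here one application of Cauchy–Schwarz does this.
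* **Two further converses get short proofs in every dimension** (§3). They are stated as Theorems 3.1 and 3.2 of [1], whose authors say of the first, "We do not know an easy proof of this result."

The function $f$ is Steiner's power of a point divided by the radius. Using such functions as coordinates is classical; see for example [10]. In Lorentzian language, our substitution computes a product with a sphere vector, and our sum does the job of the inverse Gram matrix. The saving is that this structure never has to be introduced or verified.

## 2. Proof of Theorem 1

A row determines its equation, and hence its oriented sphere. This gives uniqueness.

Let $V$ be the $(n+2)$-dimensional space of functions spanned by $1,|x|^2,x_1,\dots,x_n$. For any $W$ with rows $(a_j,b_j,m_j)$, put

$$f_j(x)=a_j+b_j|x|^2-2m_j\cdot x,\qquad F=\sum_j f_j .$$

Then (1) is equivalent to

$$\sum_j f_j(x)\Bigl(f_j(y)-\frac{F(y)}n\Bigr)=-4|x-y|^2\qquad\text{for all }x,y\in\mathbb R^n.\tag{2}$$

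Indeed, multiplying (1) by $(1,|x|^2,-2x)$ on the left and by $(1,|y|^2,-2y)^T$ on the right gives (2). Comparing coefficients in (2) recovers (1).

In §2.1 and §2.2 we assume that all $b_j\ne0$ and write $r_j=1/b_j$. We remove this assumption in §2.3.

### 2.1 A Descartes configuration satisfies (2)

Tangent spheres with disjoint interiors, or with disjoint exteriors, have opposite inward unit normals $\nu,-\nu$ at their contact point $p$. Thus $c_i=p+r_i\nu$ and $c_j=p-r_j\nu$, so $|c_i-c_j|^2=(r_i+r_j)^2$ for $i\ne j$. Together with $f_i(c_i)=-r_i$, this says

$$f_j(c_i)=r_i^2b_j+2r_i-4r_i\delta_{ij}.\tag{3}$$

Fix $y$. The $n+3$ functions $f_1(x),\dots,f_{n+2}(x),|x-y|^2$ lie in $V$, so there is a nontrivial relation

$$\sum_j\lambda_jf_j(x)=\mu|x-y|^2.\tag{4}$$

The coefficient of $|x|^2$ gives $\sum\lambda_jb_j=\mu$. Write $\Lambda=\sum\lambda_j$ and put $x=c_i$. By (3),

$$\mu r_i^2+2r_i\Lambda-4r_i\lambda_i=\mu|c_i-y|^2,\qquad\text{that is,}\qquad \mu f_i(y)=2\Lambda-4\lambda_i .$$

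Summing over $i$ gives $\mu F(y)=2n\Lambda$. Therefore

$$-4\lambda_i=\mu\Bigl(f_i(y)-\frac{F(y)}n\Bigr).$$

Since the relation is nontrivial, $\mu\neq0$. Multiplying (4) by $-4/\mu$ gives (2).

### 2.2 A solution of (2) is a Descartes configuration

*Radii and distances.* Put $g_j=f_j-F/n$, so that $f_i=g_i-\frac12\sum_jg_j$. The $g_j$ are linearly independent, because they correspond to the rows of $QW$, which has full rank by (1).

Complete the square to write $f_i(x)=(|x-c_i|^2-\rho_i)/r_i$ with $\rho_i\in\mathbb R$. The coefficient of $|x|^2$ in (2) gives $\sum_jb_jg_j=-4$. Put $x=c_i$ in (2) and subtract $\rho_i$ times this equation:

$$\sum_j\bigl(f_j(c_i)-\rho_ib_j\bigr)g_j=-4r_if_i=\sum_j(2r_i-4r_i\delta_{ij})\,g_j .$$

Now compare the coefficients of $g_j$. For $j=i$ we get $\rho_i=r_i^2$, so $f_i$ is the equation of an oriented sphere with center $c_i$ and signed radius $r_i$. For $j\ne i$ we then get $|c_i-c_j|^2=(r_i+r_j)^2$.

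*Tangency and orientation.* Put $B=\sum b_k$ and fix $i\ne j$. By Cauchy–Schwarz and the $(2,2)$ entry of (1),

$$(B-b_i-b_j)^2\le n\sum_{k\ne i,j}b_k^2<n\sum_kb_k^2=B^2 .$$

Hence $B(b_i+b_j)>0$, and in particular $r_i+r_j\ne0$. Define the unit vector $\nu=(c_i-c_j)/(r_i+r_j)$ and the point $p=c_i-r_i\nu=c_j+r_j\nu$. Then

$$f_i(x)=b_i|x-p|^2-2\nu\cdot(x-p),\qquad f_j(x)=b_j|x-p|^2+2\nu\cdot(x-p),$$

and so

$$f_i+f_j=(b_i+b_j)|x-p|^2.$$

Thus the two spheres meet only at $p$, where their inward normals are $\nu$ and $-\nu$. If $B>0$, then $f_i+f_j\ge0$ for every pair, so the interiors are pairwise disjoint. If $B<0$, then $f_i+f_j\le0$ for every pair, so the exteriors are.

Finally, the contact points are distinct. Otherwise three of the spheres would share a point, and three unit normals cannot be pairwise opposite.

### 2.3 Hyperplanes

The equations of oriented spheres are exactly the $f\in V$ with $|m|^2-ab=1$. This is immediate if $b=0$, and follows by completing the square otherwise.

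The operation $f\mapsto|x|^2f(x/|x|^2)$ exchanges $a$ and $b$, so it preserves this condition. It also preserves the sign of $f$ at corresponding points. It therefore sends the equation of an oriented sphere to the equation of its image under inversion in the unit sphere. In particular, $a$ is the curvature of that image.

Translations and inversion preserve oriented Descartes configurations. They also preserve the equivalent conditions (1) and (2): translation leaves (2) unchanged, and exchanging the first two columns of $W$ leaves (1) unchanged. So we may apply these invertible operations before proving either implication.

Under either hypothesis no $f_j$ is the zero polynomial, since (1) forces $W$ to have full rank. Move the origin to a point where no $f_j$ vanishes, so that every $a_j\ne0$, and invert. Now every $b_j\ne0$, and §2.1 and §2.2 apply. This proves Theorem 1. ∎

## 3. Prescribing curvatures and centers

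Let $M$ denote $W$ without its first column. Write its columns as $\mathbf b,\mathbf m^1,\dots,\mathbf m^n$, and put $Q(u,v)=u^TQv$. By Theorem 1, every oriented Descartes configuration has $\mathbf b\ne0$ and satisfies

$$M^TQM=\operatorname{diag}(0,2,\dots,2).\tag{5}$$

**Corollary 2** ([1, Theorems 3.2 and 3.1]).

*(a) Every real solution $M$ of (5) with $\mathbf b\ne0$ comes from exactly one oriented Descartes configuration.*

*(b) Every real $\mathbf b\ne0$ with $Q(\mathbf b,\mathbf b)=0$ is the curvature vector of an oriented Descartes configuration, unique up to Euclidean isometry.*

The hypothesis $\mathbf b\ne0$ in (a) is omitted in [1] but is necessary. This was noted in [8, Theorem 3.1], where the planar case of (a) is proved using Lorentz coordinates and a normalizing translation.

*Proof.* (a) By Theorem 1, we must show that exactly one first column $\mathbf a$ extends $M$ to a solution of (1). The columns of $M$ are independent, by (5) and $\mathbf b\ne0$. The matrix $Q$ is nonsingular, with eigenvalues $1$ and $-2/n$. So the $n+1$ linear conditions

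$$Q(\mathbf a,\mathbf b)=-4,\qquad Q(\mathbf a,\mathbf m^k)=0\quad(1\le k\le n)$$

define a line, which by (5) has the form $\mathbf a_0+t\mathbf b$. On this line $Q(\mathbf a,\mathbf a)=Q(\mathbf a_0,\mathbf a_0)-8t$, which vanishes for exactly one $t$.

(b) We have $(\sum b_j)^2=n|\mathbf b|^2\ne0$. Translation by $v$ replaces $m_j$ by $m_j+b_jv$. Hence any configuration with curvatures $\mathbf b$ can be translated so that every column $\mathbf m^k$ has sum zero.

For such columns, $Q(\,\cdot\,,\mathbf m^k)$ is the ordinary dot product with $\mathbf m^k$. Condition (5) then says exactly that the vectors $\mathbf m^k/\sqrt2$ are orthonormal and lie in $\{\mathbf 1,\mathbf b\}^\perp$. This space has dimension $n$, because $Q(\mathbf 1,\mathbf 1)\ne0$ shows that $\mathbf b$ is not a multiple of $\mathbf 1$.

It has an orthonormal basis, so existence follows from (a). Any two such bases differ by an orthogonal $n\times n$ matrix acting on the rows $m_j$. By the uniqueness in (a), the corresponding orthogonal map of $\mathbb R^n$ carries one configuration to the other. ∎

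## 4. Spherical and hyperbolic space

The non-Euclidean theorems follow by the changes of coordinates in [1], which we verify here. Descartes configurations are defined as in §1.

A cap on $S^n$ with center $(q_0,q)$ and angular radius $\alpha\in(0,\pi)$ has coordinates $(\cos\alpha,q_0,q)/\sin\alpha$. A hyperbolic sphere with signed radius $\sigma$ and center $(q_0,q)$ on the upper sheet of $q_0^2-|q|^2=1$ has coordinates $(\cosh\sigma,q_0,q)/\sinh\sigma$.

**Corollary 3** ([1, Theorems 4.2 and 6.2]). *A real matrix $W_+$ is the coordinate matrix of a spherical Descartes configuration if and only if*

$$W_+^TQW_+=\operatorname{diag}(-2,2,2,\dots,2).$$

*The coordinate matrix $W_-$ of a hyperbolic Descartes configuration satisfies*

$$W_-^TQW_-=\operatorname{diag}(2,-2,2,\dots,2).$$

*Proof.* The coordinate rows of caps are exactly the $(s,t,m)$ with $-s^2+t^2+|m|^2=1$. The corresponding cap consists of the $(u_0,u)\in S^n$ with $s-tu_0-m\cdot u<0$. Substitute the stereographic parametrization $(u_0,u)=(1-|x|^2,2x)/(1+|x|^2)$ and clear the denominator:

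$$(s-t)+(s+t)|x|^2-2m\cdot x<0 .$$

The row $(a,b,m)=(s-t,s+t,m)$ has $|m|^2-ab=1$, so it is the coordinate row of the projected cap. Stereographic projection is thus a bijection between caps and oriented spheres, and it preserves Descartes configurations. In coordinates it is

$$W=W_+G,\qquad G=\begin{pmatrix}1&1\\-1&1\end{pmatrix}\oplus I_n .$$

Since $G$ is invertible and $G^T\operatorname{diag}(-2,2,\dots,2)\,G$ is the right side of (1), Theorem 1 gives the first claim.

A hyperbolic row $(s,t,m)$ satisfies $s^2-t^2+|m|^2=1$, and its interior is given by $tu_0-m\cdot u-s<0$. Substitute the ball parametrization $(u_0,u)=(1+|x|^2,2x)/(1-|x|^2)$. Clearing the denominator gives the Euclidean coordinate row $(t-s,t+s,m)$. This is the spherical formula with $s$ and $t$ exchanged. A hyperbolic Descartes configuration is a Euclidean one in the ball model, so the second claim follows. ∎

Horospheres, the ideal boundary and the "virtual" spheres of [1] receive their coordinates from the same linear formula, so they are covered too. When virtual configurations are allowed, Theorem 1 also gives the hyperbolic converse. The $(1,1)$ entries in Corollary 3 are Mauldon's spherical and hyperbolic curvature relations [11].
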